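\documentclass[twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\Av}{\mathbf{A}}
\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\Gv}{\mathbf{G}}
\newcommand{\Hv}{\mathbf{H}}
\newcommand{\Iv}{\mathbf{I}}
\newcommand{\Kv}{\mathbf{K}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PJE}{P_{\mathrm{out}}^{\mathrm{JE}}}
\newcommand{\PSE}{P_{\mathrm{out}}^{\mathrm{SE}}}

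\begin{document}

\title{\huge A Short Proof of the Diversity Theorems for Linear Transceivers in MIMO AF Relaying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity order of the minimum mean squared error (MMSE) transceiver in MIMO amplify-and-forward half-duplex relaying is described by two theorems of Song and Ling: a diversity-multiplexing tradeoff (DMT) for growing rates and a diversity-rate tradeoff (DRT) for fixed rates.
Their derivation solves for the optimal relay matrix and, at fixed rates, integrates the joint eigenvalue densities of both hops over a list of outage events.
In this paper, we give a self-contained proof of both theorems, for all antenna configurations, in which neither step is needed.
First, we bound the total mean squared error from both sides in terms of a single number, the smaller of the $k$-th eigenvalues of the two hops.
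Second, we find the probability that this number is small by comparison with a chi-square variable.
The DMT and the DRT then follow by choosing $k$.
The resulting outage estimates are accurate up to constant factors, except at the finitely many rates where the two DRT bounds differ.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Multiple-input multiple-output (MIMO) relays extend the range of a wireless link, and the amplify-and-forward (AF) mode does so at little cost: the relay multiplies its input by a matrix and the destination applies a linear equalizer.
The pair of matrices that is optimal in the minimum mean squared error (MMSE) sense has been computed by several methods \cite{Guan,SongLee,Rong}.
Its reliability under slow fading is measured by the diversity order, i.e., the exponent with which the outage probability decays in the signal-to-noise ratio (SNR).

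When the rate grows with the SNR, this exponent is given by the {\it diversity-multiplexing tradeoff} (DMT) \cite{Zheng}.
For point-to-point (P2P) channels with zero-forcing (ZF) or MMSE receivers, the DMT was found by Kumar {\it et al.} \cite{Kumar}.
When the rate is fixed, the diversity of the MMSE receiver depends on its value \cite{Hedayat}.
This {\it diversity-rate tradeoff} (DRT) was determined for P2P channels by Mehana and Nosratinia \cite{Mehana} and by Dupuy and Loubaton \cite{Dupuy}, in both cases by integrating the Wishart eigenvalue density.

For AF relaying, Song and Ling gave the achievability half of the DRT in \cite{SongLingConf}, and then the DMT and both DRT bounds of the MMSE transceiver in \cite[Theorems 1 and 5]{SongLing}.
These are the main results of that paper, and we know of no simpler derivation than theirs.
It starts by solving the design problem: the optimal relay matrix is factored, the error covariance is decomposed, and the remaining factor is diagonalized and found by water-filling.
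The eigenvalues of both hops are then replaced by their SNR exponents.
For the DRT, the outage event is split according to how many eigenvalues fade in each hop, and each piece is evaluated from the joint densities by Varadhan's lemma.

The first part of the present paper shows that the design problem need not be solved.
Let $\mu_k$ be the smaller of the $k$-th eigenvalues of the two hops.
We bound the total mean squared error (MSE) from below and from above by functions of $\mu_k$ alone.
The lower bound holds for every relay matrix, and the upper bound comes from one test matrix.
The only other property of the optimum that we use is a commutation relation, which is obtained by taking one derivative.

The second part turns these bounds into outage estimates.
Since only one eigenvalue of each hop is involved, there are no fading patterns to enumerate and no joint density to integrate.
One lemma gives the DMT when $k$ is the number of source antennas, and the DRT when $k$ is matched to the rate.
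With a few more lines we recover the DMT of the ZF transceiver \cite[Theorem 2]{SongLing} and find the fixed-rate diversity under separate encoding.
The naive relays without channel knowledge, which are also studied in \cite{SongLing}, are not treated here.

Several ingredients are borrowed.
The whitening of the relay input is taken from \cite{Tang}, and our test matrix is the one used in \cite[Appendix B]{SongLing} for maximum likelihood decoding.
The reduction of outage to the total MSE, and the use of nearly flat eigenvectors for the converse, come from the P2P analyses \cite{Kumar,Mehana,Dupuy} and also appear in \cite{SongLing}.
The exponent for one small eigenvalue of a Gaussian matrix is known (see \cite{Szarek,Zheng,Dupuy}).
We reprove it by combining a union bound over column subsets, in the spirit of \cite{Nguyen}, with the volume averaging of Deshpande {\it et al.} \cite{Deshpande}.
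Our contribution is the reduction of the two-hop problem to $\mu_k$ without knowledge of the optimal relay.

\textbf{Notations}: Vectors and matrices are set in bold, and $(\cdot)^H$, $\Tr(\cdot)$ and $[\cdot]_{i,j}$ are the conjugate transpose, the trace and the $(i,j)$ entry.
The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.
We write $\sigma_k(\Av)$ for the $k$-th largest singular value of $\Av$, with $\sigma_k(\Av)=0$ when $k$ exceeds the rank.
Logarithms are to base $2$, and $(x)^+=\max(x,0)$.
Finally, $a\asymp b$ means that $a/b$ lies between two positive constants, which may depend on the antenna numbers and, when it is fixed, on the rate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{System Model}\label{sec:model}

We adopt the model of \cite{SongLing}.
A source with $N_S$ antennas reaches a destination with $N_D$ antennas only through a half-duplex relay with $N_R$ antennas.
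We abbreviate $n\triangleq N_S$ and $M\triangleq\min(N_S,N_R)$.
The relay and the destination receive
\begin{equation*}
\yv_R=\Hv\xv+\nv_R,\qquad \yv_D=\Gv\Qv\yv_R+\nv_D,
\end{equation*}
where $\xv$, $\nv_R$ and $\nv_D$ are independent zero-mean vectors with covariances $\rho\Iv$, $\Iv$ and $\Iv$.
The entries of $\Hv\in\mathbb{C}^{N_R\times N_S}$ and $\Gv\in\mathbb{C}^{N_D\times N_R}$ are independent $\mathcal{CN}(0,1)$ variables, fixed over a codeword and known to the relay and the destination.
The relay has the same power budget as the source, so that its matrix $\Qv\in\mathbb{C}^{N_R\times N_R}$ obeys
\begin{equation}\label{eq:power}
\Tr\big(\Qv(\Iv+\rho\Hv\Hv^H)\Qv^H\big)\le n\rho.
\end{equation}
The destination forms the estimate $\Wv\yv_D$.
We let $\Rv_e$ be the covariance of the error $\Wv\yv_D-\xv$ for given channels.

Put $\lambda_{h,k}\triangleq\sigma_k^2(\Hv)$ and $\lambda_{g,k}\triangleq\sigma_k^2(\Gv)$. The analysis is built on
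\begin{equation*}
\mu_k\triangleq\min(\lambda_{h,k},\lambda_{g,k}),\qquad k=1,\ldots,n.
\end{equation*}
We use two standard facts about the eigenvalue decomposition $\Hv^H\Hv=\Uv_h\mathbf{\Lambda}_h\Uv_h^H$.
The positive eigenvalues are almost surely simple, and $\Uv_h$ can be taken to be Haar distributed and independent of $(\mathbf{\Lambda}_h,\Gv)$.\footnote{For the first fact, the discriminant of the $M\times M$ Gram matrix of $\Hv$ is a nonzero polynomial in the real and imaginary parts of the entries. For the second, generate $\Hv$ as $\Hv_0\Vv$, with $\Hv_0$ Gaussian and $\Vv$ an independent Haar unitary matrix, and take $\Uv_h=\Vv^H\Uv_0$ for an eigenbasis $\Uv_0$ of $\Hv_0^H\Hv_0$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{MMSE Transceiver}\label{sec:mmse}

An MMSE transceiver is a pair $(\Qv,\Wv)$ that minimizes $\Tr(\Rv_e)$ under (\ref{eq:power}).
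Everything below holds for any measurable choice of a minimizer.
We first whiten the relay input by setting
\begin{align*}
\Xv&\triangleq\Qv(\Iv+\rho\Hv\Hv^H)^{1/2},\\
\Kv&\triangleq\sqrt{\rho}\,(\Iv+\rho\Hv\Hv^H)^{-1/2}\Hv .
\end{align*}
Then (\ref{eq:power}) reads $\|\Xv\|_F^2\le n\rho$.
The vector $\yv_D$ has covariance $\Iv+\Gv\Xv\Xv^H\Gv^H$, and its cross-covariance with $\xv$ is $\sqrt{\rho}\,\Gv\Xv\Kv$.
For a given $\Xv$ the best $\Wv$ is the Wiener filter, whose normalized error covariance is therefore
\begin{equation}\label{eq:E}
\Ev\triangleq\Rv_e/\rho=\Iv-\Kv^H\Yv\Kv,
\end{equation}
where $\Yv\triangleq\Xv^H\Gv^H(\Iv+\Gv\Xv\Xv^H\Gv^H)^{-1}\Gv\Xv$.
With the increasing function $f(t)\triangleq t/(1+t)$ applied to eigenvalues, we have
\begin{gather*}
\Yv=f(\Xv^H\Gv^H\Gv\Xv),\\
\Kv^H\Kv=f(\rho\Hv^H\Hv),\qquad \Kv\Kv^H=f(\rho\Hv\Hv^H).
\end{gather*}
In particular $\|\Yv\|<1$ and $\|\Kv\|<1$, so $\Ev$ is positive definite.
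The MMSE relay maximizes
\begin{equation}\label{eq:objective}
n-\Tr(\Ev)=\Tr(\Yv\Kv\Kv^H)
\end{equation}
over the compact set $\|\Xv\|_F^2\le n\rho$.
The next two lemmas are all that we need to know about it.

\begin{Lemma}\label{lem:mse}
{\it For an MMSE transceiver and $1\le k\le n$,
\begin{equation}\label{eq:mse}
\frac{n-k+1}{1+n\rho\mu_k}\;\le\;\Tr(\Ev)\;\le\; n-k+\frac{2k}{1+\rho\mu_k}.
\end{equation}}
\end{Lemma}
\begin{IEEEproof}
By the min-max principle, $\sigma_k(\Av\Bv)$ is at most $\|\Av\|\sigma_k(\Bv)$ and at most $\sigma_k(\Av)\|\Bv\|$.
Since $\|\Xv\|^2\le n\rho$, this gives $\sigma_k^2(\Gv\Xv)\le n\rho\lambda_{g,k}$.
Since $\Yv^{1/2}$ and $\Kv$ are contractions, it then gives
\begin{equation*}
\sigma_k^2(\Yv^{1/2}\Kv)\le\min\big(f(\rho\lambda_{h,k}),f(n\rho\lambda_{g,k})\big)\le f(n\rho\mu_k).
\end{equation*}
By (\ref{eq:E}), $\Ev$ thus has $n-k+1$ eigenvalues that are at least $1/(1+n\rho\mu_k)$, which proves the left inequality.

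For the right one, let $\gv_j$ and $\vv_j$ be orthonormal eigenvectors of $\Gv^H\Gv$ and of $\Hv\Hv^H$, in order of decreasing eigenvalues.
The test matrix $\Xv=\sqrt{\rho}\sum_{j\le M}\gv_j\vv_j^H$ is feasible, and for it $\Yv=\sum_{j\le M}f(\rho\lambda_{g,j})\vv_j\vv_j^H$.
Hence the maximum of (\ref{eq:objective}) is at least
\begin{equation*}
\sum_{j=1}^{M}f(\rho\lambda_{h,j})f(\rho\lambda_{g,j})\ge kf(\rho\mu_k)^2\ge k-\frac{2k}{1+\rho\mu_k}.
\end{equation*}
The first step keeps $k$ terms when $k\le M$, and is trivial when $k>M$ because then $\mu_k=0$.
\end{IEEEproof}

\begin{Lemma}\label{lem:basis}
{\it For an MMSE transceiver, almost surely every column of $\Uv_h$ is an eigenvector of $\Ev$.}
\end{Lemma}
\begin{IEEEproof}
We use the classical first-order condition for a trace on a unitary orbit (cf. \cite{Brockett}).
Put $\Av=\Kv\Kv^H$ and $\Cv=\Yv\Av-\Av\Yv$.
Since $\Cv^H=-\Cv$, the matrix $e^{t\Cv}$ is unitary for real $t$.
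Thus $\Xv e^{t\Cv}$ is feasible, and it gives (\ref{eq:objective}) the value $\Tr(e^{-t\Cv}\Yv e^{t\Cv}\Av)$.
This function of $t$ is maximal at $t=0$, where its derivative is $\Tr(\Cv(\Av\Yv-\Yv\Av))=\|\Cv\|_F^2$.
Hence $\Cv=\mathbf{0}$.

The identity $\Kv^H\Cv\Kv=\mathbf{0}$ says that $\Kv^H\Yv\Kv$ commutes with $\Kv^H\Kv=f(\rho\Hv^H\Hv)$.
Therefore $\Ev$ preserves each eigenspace of $\Hv^H\Hv$.
The eigenspaces with positive eigenvalue are almost surely lines.
On the null space, $\Kv$ vanishes and $\Ev$ is the identity.
\end{IEEEproof}

Lemma \ref{lem:mse} already explains the dependence on the rate.
As $\rho\mu_k$ passes from large to small values, the total normalized MSE passes from at most about $n-k$ to at least about $n-k+1$.
It does not matter which hop is responsible, or what the other eigenvalues do.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diversity-Multiplexing Tradeoff Analysis}\label{sec:dmt}

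Let $\tau_i$ be the output SNR of the $i$-th stream and let $R>0$ be the target rate.
The outage probabilities under joint encoding (JE) and separate encoding (SE) of the streams are defined by
\begin{align*}
\PJE&\triangleq P\Big(\frac12\sum_{i=1}^{n}\log(1+\tau_i)<R\Big),\\
\PSE&\triangleq P\Big(\frac12\min_i\log(1+\tau_i)<\frac{R}{n}\Big),
\end{align*}
so that $\PJE\le\PSE$.
The diversity order is the limit of $-\log P_{\mathrm{out}}/\log\rho$ as $\rho\to\infty$, and the multiplexing gain $r$ is the limit of $R/\log\rho$.

For the MMSE transceiver, $1+\tau_i=1/[\Ev]_{i,i}$. We set
\begin{equation*}
s\triangleq n\,2^{-2R/n}\in(0,n).
\end{equation*}
Then JE is in outage exactly when the geometric mean of the $[\Ev]_{i,i}$ exceeds $s/n$, and SE exactly when their maximum does.
The following lemma expresses both probabilities through the distribution function $F_k(\epsilon)\triangleq P(\mu_k\le\epsilon)$.

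\begin{Lemma}\label{lem:outage}
{\it Let $1\le k\le n$ and $0<\eta<1$. There is a constant $c_\eta>0$, depending only on $\eta$ and $n$, such that for all $\rho$ and $R$ an MMSE transceiver satisfies
\begin{align}
\PJE&\le F_k\Big(\frac{2k}{\rho(s-n+k)}\Big)\quad\text{if } s>n-k,\label{eq:JEup}\\
\PSE&\le F_n\Big(\frac{2n^2}{\rho s}\Big),\label{eq:SEup}\\
\PJE&\ge c_\eta\,F_k\Big(\frac{\eta(n-k+1)-s}{n\rho s}\Big).\label{eq:JElow}
\end{align}}
\end{Lemma}
\begin{IEEEproof}
By the inequality of arithmetic and geometric means, a JE outage forces $\Tr(\Ev)>s$.
An SE outage forces $\Tr(\Ev)>s/n$.
The right side of (\ref{eq:mse}) now gives (\ref{eq:JEup}) and, with $k=n$, (\ref{eq:SEup}).

For (\ref{eq:JElow}), consider the event
\begin{equation*}
\mathcal{F}_\eta\triangleq\big\{|[\Uv_h]_{i,j}|^2>\eta/n\ \text{ for all } i,j\big\}.
\end{equation*}
It describes an open set of unitary matrices that contains the Fourier matrix, so $c_\eta\triangleq P(\mathcal{F}_\eta)>0$.
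As in \cite{Dupuy}, the event involves $\Uv_h$ only, and is thus independent of $\mu_k$.
By Lemma \ref{lem:basis}, the $j$-th column of $\Uv_h$ is an eigenvector of $\Ev$, with eigenvalue $e_j>0$, say.
On $\mathcal{F}_\eta$, the left side of (\ref{eq:mse}) yields for every $i$
\begin{equation*}
[\Ev]_{i,i}=\sum_j|[\Uv_h]_{i,j}|^2e_j>\frac{\eta\Tr(\Ev)}{n}\ge\frac{\eta(n-k+1)}{n(1+n\rho\mu_k)}.
\end{equation*}
If $\mu_k$ is at most the argument of $F_k$ in (\ref{eq:JElow}), the last expression is at least $s/n$, and a JE outage occurs.
\end{IEEEproof}

It remains to estimate $F_k$.

\begin{Lemma}\label{lem:small}
{\it Let $\Av$ be a $p\times q$ matrix of independent $\mathcal{CN}(0,1)$ entries and let $1\le k\le\min(p,q)$. Then, for $\epsilon>0$,
\begin{equation*}
P\big(\sigma_k^2(\Av)\le\epsilon\big)\asymp\min(1,\epsilon)^{(p-k+1)(q-k+1)}.
\end{equation*}}
\end{Lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
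\end{IEEEproof}

Now $F_k(\epsilon)$ lies between the maximum and the sum of $P(\lambda_{h,k}\le\epsilon)$ and $P(\lambda_{g,k}\le\epsilon)$. Hence, for $\epsilon>0$,
\begin{gather}
F_k(\epsilon)\asymp\min(1,\epsilon)^{\Delta_k},\label{eq:Fk}\\
\Delta_k\triangleq(N_R-k+1)^+\big(\min(N_S,N_D)-k+1\big)^+.\nonumber
\end{gather}
This includes the case $k>\min(N_R,N_D)$, in which $\mu_k=0$ and $\Delta_k=0$.
A constant factor in $\epsilon$ changes only the constants in (\ref{eq:Fk}).
The DMT is the case $k=n$.

\begin{Theorem}[{\cite[Theorem 1]{SongLing}}]\label{thm:dmt}
{\it Let $r>0$. Under either joint or separate encoding, an MMSE transceiver has diversity order
\begin{equation}\label{eq:dmt}
d(r)=(N_R-N_S+1)\Big(1-\frac{2r}{N_S}\Big)^+
\end{equation}
if $N_S\le\min(N_R,N_D)$, and $d(r)=0$ otherwise.}
\end{Theorem}
\begin{IEEEproof}
Since $r>0$, we have $s\le1/4$ for large $\rho$.
Then (\ref{eq:JElow}) with $k=n$ and $\eta=1/2$, together with (\ref{eq:SEup}), gives
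\begin{equation*}
c_{1/2}\,F_n\Big(\frac{1}{4n\rho s}\Big)\le\PJE\le\PSE\le F_n\Big(\frac{2n^2}{\rho s}\Big).
\end{equation*}
By (\ref{eq:Fk}), it follows that
\begin{equation*}
\PJE\asymp\PSE\asymp\min\big(1,\,2^{2R/n}/\rho\big)^{\Delta_n},
\end{equation*}
and so $d(r)=\Delta_n(1-2r/n)^+$.
Finally, $\Delta_n$ equals $N_R-N_S+1$ if $N_S\le\min(N_R,N_D)$ and is zero otherwise.
\end{IEEEproof}

The same method covers the ZF transceiver; this case is not used later.
It is defined for $N_S\le\min(N_R,N_D)$ as a minimizer of $\Tr(\Rv_e)$ under (\ref{eq:power}) and $\Wv\Gv\Qv\Hv=\Iv$, and its output SNRs are $\tau_i=\rho/[\Rv_e]_{i,i}$.

\begin{Theorem}[{\cite[Theorem 2]{SongLing}}]\label{thm:zf}
{\it Under either encoding, a ZF transceiver has the diversity order (\ref{eq:dmt}), both for $r>0$ and for every fixed rate $R>0$, where $r=0$.}
\end{Theorem}
\begin{IEEEproof}
Put $\gamma\triangleq2^{2R/n}-1$, which is bounded away from zero for large $\rho$.

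\textbf{(1) DMT Lower-bound}:
Suppose that $\rho\mu_n\ge1$.
Let $\Bv=[\gv_1,\ldots,\gv_n]$, and try $\Qv=\Bv\Hv^\dagger/\sqrt2$ and $\Wv=\sqrt2(\Gv\Bv)^\dagger$, where $\dagger$ is the pseudo-inverse.
This pair meets the ZF constraint and uses power $\frac12\sum_{j\le n}(\rho+\lambda_{h,j}^{-1})\le n\rho$.
Its MSE is $\sum_{j\le n}(\lambda_{h,j}^{-1}+2\lambda_{g,j}^{-1})\le3n/\mu_n$.
The optimal pair therefore has $\tau_i\ge\rho\mu_n/(3n)$ for all $i$.
Hence $\PSE\le F_n(\max(1,3n\gamma)/\rho)$.

\textbf{(2) DMT Upper-bound}:
The matrix $\Lv=\Wv\Gv\Qv$ satisfies $\Lv\Hv=\Iv$, and $\Rv_e=\Lv\Lv^H+\Wv\Wv^H$.
Let $\uv$ be the last column of $\Uv_h$.
Applying the Cauchy--Schwarz inequality to $\uv=\Lv(\Hv\uv)$ gives $|u_i|^2\le[\Rv_e]_{i,i}\lambda_{h,n}$.
On $\mathcal{F}_{1/2}$ we thus have $\tau_i<2n\rho\lambda_{h,n}$ for all $i$.
Hence $\PJE\ge c_{1/2}P(\lambda_{h,n}\le\gamma/(2n\rho))$.

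By Lemma \ref{lem:small} and (\ref{eq:Fk}), both bounds are $\asymp\min(1,\gamma/\rho)^{N_R-N_S+1}$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diversity-Rate Tradeoff Analysis}\label{sec:drt}

We now return to the MMSE transceiver and hold the rate fixed.
Then $s$ is a constant, and we only have to pick the index $k$ in Lemma \ref{lem:outage} for which $s$ lies between $n-k$ and $n-k+1$.

\begin{Theorem}[{\cite[Theorem 5]{SongLing}}]\label{thm:drt}
{\it Fix $R>0$. Let $m\triangleq N_S2^{-2R/N_S}+M-N_S$ and
\begin{multline*}
D(i)\triangleq\min\big(i(N_R+N_S-2M+i),\\ (N_R-M+i)(N_D-M+i)^+\big).
\end{multline*}
Under joint encoding, the diversity order $d(R)$ of an MMSE transceiver obeys
\begin{equation}\label{eq:drt}
D\big(\lceil(m)^+\rceil\big)\le d(R)\le D\big(\lfloor(m+1)^+\rfloor\big),
\end{equation}
where $d(R)$ may be read as either the lower or the upper limit of $-\log\PJE/\log\rho$.}
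\end{Theorem}
\begin{IEEEproof}
One of $N_R-M$ and $N_S-M$ is zero, so the first entry in $D(i)$ equals $(N_R-M+i)(N_S-M+i)$.
Also $D(0)=0$, and $\Delta_k=0$ for $k>M$. Consequently
\begin{equation}\label{eq:match}
\Delta_k=D\big((M+1-k)^+\big),\qquad 1\le k\le n.
\end{equation}

\textbf{(1) DRT Lower-bound}:
Take $k=n+1-\lceil s\rceil$, so that $1\le k\le n$ and $s>n-k$.
By (\ref{eq:JEup}) and (\ref{eq:Fk}), $\PJE$ is at most a constant times $\rho^{-\Delta_k}$.
Here $M+1-k=\lceil m\rceil$, so by (\ref{eq:match}) the exponent $\Delta_k$ is the left side of (\ref{eq:drt}).

\textbf{(2) DRT Upper-bound}:
Take $k=n-\lfloor s\rfloor$, so that $1\le k\le n$ and $s<n-k+1$.
Fix $\eta<1$ with $\eta(n-k+1)>s$.
By (\ref{eq:JElow}) and (\ref{eq:Fk}), $\PJE$ is at least a positive constant times $\rho^{-\Delta_k}$ for $\rho\ge1$.
Here $M+1-k=\lfloor m+1\rfloor$, so $\Delta_k$ is the right side of (\ref{eq:drt}).
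\end{IEEEproof}

When $s$ is not an integer, the two choices of $k$ agree and the proof gives the sharper statement
\begin{equation*}
\PJE\asymp\rho^{-\Delta_k},\qquad k=\big\lceil N_S(1-2^{-2R/N_S})\big\rceil.
\end{equation*}
Up to constant factors, an outage is thus as likely as the event that one of the hops has fewer than $k$ eigenvalues above the noise level.
For instance, $(N_S,N_R,N_D)=(3,3,2)$ and $R=0.39$ give $k=1$ and diversity $6$, the value reported for this example in \cite{SongLing}.

A footnote in \cite[Section V]{SongLing} leaves open the fixed-rate diversity under separate encoding, and suggests from simulations that it is the DMT at $r=0$.
This follows by replacing the Fourier matrix with the identity matrix in the proof of Lemma \ref{lem:outage}.
Fix $\eta\in(s/n,1)$.
The event that $|[\Uv_h]_{i,i}|^2>\eta$ for all $i$ has some probability $c>0$ and is independent of $\mu_n$.
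On this event,
\begin{equation*}
\max_i[\Ev]_{i,i}>\eta\max_ie_i\ge\frac{\eta}{1+n\rho\mu_n},
\end{equation*}
where the last step is the eigenvalue bound in the proof of Lemma \ref{lem:mse} with $k=n$.
Hence $\PSE\ge cF_n((\eta n-s)/(n\rho s))$.
With (\ref{eq:SEup}) and (\ref{eq:Fk}), we conclude that $\PSE\asymp\rho^{-\Delta_n}$ for every fixed $R>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}

We have derived the DMT and the DRT of Song and Ling from one two-sided bound on the total MSE, which involves a single eigenvalue of each hop.
The proof applies to every antenna configuration and to every minimizer of the MSE.
It uses neither the form of the optimal relay matrix, nor a joint eigenvalue density, nor a large-deviations theorem.
At the rates for which $N_S2^{-2R/N_S}$ is an integer, it gives the same two bounds as \cite{SongLing}, and we have not determined the exact exponent where they differ.

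%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix[Proof of Lemma \ref{lem:small}]

Write $\lambda_j=\sigma_j^2(\Av)$ and $\ell=(p-k+1)(q-k+1)$.
For a set $J$ of $k-1$ columns of $\Av$, let $\xi_J$ be the sum of the squared distances of the other $q-k+1$ columns from the span of $J$.
This span almost surely has codimension $p-k+1$.
Conditionally on the columns in $J$, the variable $\xi_J$ is therefore the squared norm of a vector of $\ell$ independent $\mathcal{CN}(0,1)$ entries, and
\begin{equation*}
P(\xi_J\le\epsilon)=\int_0^\epsilon\frac{t^{\ell-1}e^{-t}}{(\ell-1)!}\,dt\asymp\min(1,\epsilon)^{\ell}.
\end{equation*}
We claim that, almost surely,
\begin{equation}\label{eq:subset}
\lambda_k\le\min_J\xi_J\le kq\lambda_k.
\end{equation}
The lemma follows, because (\ref{eq:subset}) and the union bound give, for any fixed $J$,
\begin{equation*}
P(\xi_J\le\epsilon)\le P(\lambda_k\le\epsilon)\le\binom{q}{k-1}P(\xi_J\le kq\epsilon).
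\end{equation*}

To prove the left inequality in (\ref{eq:subset}), project all columns onto the span of $J$.
The result $\Av'$ has rank less than $k$, so the min-max principle gives $\lambda_k\le\|\Av-\Av'\|^2\le\|\Av-\Av'\|_F^2=\xi_J$.

For the right inequality we average over $J$ as in \cite{Deshpande}.
Let $v(I)$ be the Gram determinant of a set $I$ of columns, with $v(\emptyset)=1$, and let $S_j=\sum_{|I|=j}v(I)$.
As the sum of the principal minors of order $j$ of $\Av^H\Av$, $S_j$ is the $j$-th elementary symmetric polynomial in $\lambda_1,\ldots,\lambda_q$.
Adding a column to $J$ multiplies $v(J)$ by the squared distance of that column from the span of $J$, and each set of $k$ columns arises in $k$ ways.
Thus
\begin{equation*}
S_{k-1}\min_J\xi_J\le\sum_Jv(J)\xi_J=kS_k\le kS_{k-1}\sum_{j=k}^{q}\lambda_j,
\end{equation*}
where the last step holds because the largest index in each monomial of $S_k$ is at least $k$.
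Since $S_{k-1}>0$ almost surely and the last sum is at most $q\lambda_k$, (\ref{eq:subset}) follows.

\begin{thebibliography}{99}

\bibitem{Guan}
W.~Guan and H.~Luo, ``Joint MMSE transceiver design in non-regenerative MIMO relay systems,'' {\it IEEE Commun. Lett.}, vol.~12, no.~7, 2008.

\bibitem{SongLee}
C.~Song, K.-J.~Lee, and I.~Lee, ``MMSE based transceiver designs in closed-loop non-regenerative MIMO relaying systems,'' {\it IEEE Trans. Wireless Commun.}, vol.~9, no.~7, 2010.

\bibitem{Rong}
Y.~Rong, X.~Tang, and Y.~Hua, ``A unified framework for optimizing linear nonregenerative multicarrier MIMO relay communication systems,'' {\it IEEE Trans. Signal Process.}, vol.~57, no.~12, 2009.

\bibitem{Zheng}
L.~Zheng and D.~N.~C.~Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' {\it IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.

\bibitem{Kumar}
K.~R.~Kumar, G.~Caire, and A.~L.~Moustakas, ``Asymptotic performance of linear receivers in MIMO fading channels,'' {\it IEEE Trans. Inf. Theory}, vol.~55, no.~10, 2009. arXiv:0810.0883.

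\bibitem{Hedayat}
A.~Hedayat and A.~Nosratinia, ``Outage and diversity of linear receivers in flat-fading MIMO channels,'' {\it IEEE Trans. Signal Process.}, vol.~55, no.~12, 2007.

\bibitem{Mehana}
A.~H.~Mehana and A.~Nosratinia, ``Diversity of MMSE MIMO receivers,'' {\it IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012. arXiv:1102.1462.

\bibitem{Dupuy}
F.~Dupuy and P.~Loubaton, ``Diversity of the MMSE receiver in flat fading and frequency selective MIMO channels at fixed rate,'' arXiv:1111.3805, 2011.

\bibitem{SongLingConf}
C.~Song and C.~Ling, ``Achievable diversity-rate tradeoff of MIMO AF relaying systems with MMSE transceivers,'' arXiv:1312.4423, 2013.

\bibitem{SongLing}
C.~Song and C.~Ling, ``Diversity of linear transceivers in MIMO AF half-duplex relaying channels,'' arXiv:1403.2081, 2014. Journal version: ``On the diversity of linear transceivers in MIMO AF relaying systems,'' {\it IEEE Trans. Inf. Theory}, vol.~62, 2016. Numbering and comparisons refer to the arXiv version.

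\bibitem{Tang}
X.~Tang and Y.~Hua, ``Optimal design of non-regenerative MIMO wireless relays,'' {\it IEEE Trans. Wireless Commun.}, vol.~6, no.~4, 2007.

\bibitem{Szarek}
S.~J.~Szarek, ``Condition numbers of random matrices,'' {\it J. Complexity}, vol.~7, no.~2, 1991.

\bibitem{Nguyen}
H.~H.~Nguyen, ``Random matrices: Overcrowding estimates for the spectrum,'' arXiv:1709.06682, 2017.

\bibitem{Deshpande}
A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang, ``Matrix approximation and projective clustering via volume sampling,'' {\it Theory of Computing}, vol.~2, pp.~225--247, 2006.

\bibitem{Brockett}
R.~W.~Brockett, ``Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems,'' {\it Linear Algebra Appl.}, vol.~146, 1991.

\end{thebibliography}

\end{document}
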